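\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\gE}{\mathfrak g_E}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp convergence criterion]{A sharp criterion for convergence of the Yang-Mills flow on ALE gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dayaprema and Waldron proved that the Yang-Mills flow on an ALE gravitational instanton converges below the self-dual energy gap, provided that the initial self-dual curvature lies in $L^p$ for some $p<2$. We replace this hypothesis by a weighted $L^1$ condition whose weight is optimal, and remove the assumption of finite total energy. On every hyperK\"ahler ALE space, we then determine exactly the topological types for which no decay hypothesis is needed.
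\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

Let $E$ be an $\SU(n)$-bundle over an oriented Riemannian 4-manifold $(M,g)$. The \emph{Yang-Mills flow}
\begin{equation}\label{ymf}
\frac{\p A}{\p t}=-D_A^*F_A
\end{equation}
moves a connection on $E$ in the direction of steepest descent for the energy $\YM(A)=\frac12\int_M|F_A|^2$. In this paper $M$ is an \emph{ALE gravitational instanton}: it is complete and Ricci-flat, its self-dual Weyl tensor vanishes, and its end is asymptotic to $\R^4/\Gamma$. If $M$ is simply connected, it is hyperK\"ahler.

Extending their theorem on $S^4$ \cite{DW1}, Dayaprema and Waldron \cite[Theorem 1.1]{DW} studied finite-energy solutions on $M$ whose initial connection satisfies
\begin{equation}\label{gap}
\|F^+_{A_0}\|_{L^2}^2<\frac{8\pi^2}{|\Gamma|}.
\end{equation}
They showed that $F^+(t)$ decays. They also showed that $A(t)$ converges to an ASD instanton if, in addition, $F^+_{A_0}\in L^p$ for some $1<p<2$. Two earlier results on $\R^4$ bear on this extra hypothesis.

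\begin{enumerate}
\item In charge zero it is unnecessary, by the threshold theorem of Oh and Tataru \cite{OT}.
\item In charge one it cannot simply be omitted. Following work of Gustafson, Nakanishi, and Tsai \cite{GNT} on the harmonic map flow, Sire, Wei, Zheng, and Zhou \cite{SWZZ} constructed $\mathrm{SO}(4)$-equivariant solutions whose scale oscillates forever.
\end{enumerate}

Our goal is to decide when a decay hypothesis is needed, and how weak it can be.

Call a smooth solution of \eqref{ymf} on $M\times[0,\infty)$ \emph{admissible} if $F^+\in L^2(M\times[0,T])$ for every $T$. This includes the solutions considered in \cite{DW}. A finite-energy connection has a charge $\kappa=\frac1{8\pi^2}\int\Tr F\wedge F$ and a holonomy at infinity $\alpha:\Gamma\to\SU(n)$, defined up to conjugacy (\S\ref{ss:hol}). We call $(\alpha,\kappa)$ its \emph{type}. Let $r$ be the distance from a fixed point of $M$.

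\begin{thm}\label{thm:main}
Let $M$ be an ALE gravitational instanton. Let $A_0$ be a smooth connection satisfying \eqref{gap}, possibly of infinite energy, and let $A(t)$ be an admissible solution with $A(0)=A_0$.

\smallskip\noindent (a) We have $\|F^+(t)\|_{L^2}+t\|F^+(t)\|_{L^\infty}\to0$ as $t\to\infty$, and
\[
\sup_{t>0}t^2\|F^+(t)\|_{L^\infty}^2+\int_0^\infty\|\nabla F^+\|_{L^2}^2\,dt\le C\|F^+_{A_0}\|_{L^2}^2.
\]
Here $C$ depends only on $|\Gamma|$ and the margin in \eqref{gap}.

\smallskip\noindent (b) If
\begin{equation}\label{weight}
\int_M\frac{|F^+_{A_0}|}{1+r^2}\,dV<\infty,
\end{equation}
then $A(t)$ converges in $C^\infty_{loc}$ to an ASD connection $A_\infty$.

\smallskip\noindent (c) If $\YM(A_0)<\infty$, then an admissible solution exists. If \eqref{weight} also holds, then $A(t)-A_\infty\to0$ in $L^q$ for $4<q\le\infty$, the curvature converges in $L^2$, and $A_\infty$ has the type of $A_0$.
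\end{thm}

Condition \eqref{weight} holds if $F^+_{A_0}\in L^p$ with $p<2$. It also holds if $F^+_{A_0}$ lies in the Lorentz space $L^{2,1}$, or is $O(r^{-2}(\log r)^{-1-\eps})$.

By an \emph{instanton} we mean a finite-energy ASD connection. Its stabilizer in the gauge group embeds in the centralizer of its holonomy at infinity. We call the instanton \emph{split} if these two groups have the same dimension.

\begin{thm}\label{thm:class}
Let $M$ be a hyperK\"ahler ALE space, and fix a type $(\alpha,\kappa)$. The flow converges for all finite-energy data of this type satisfying \eqref{gap} if and only if every instanton of this type is split. More precisely:

\smallskip\noindent (a) If every instanton of type $(\alpha,\kappa)$ is split, then the conclusions of Theorem \ref{thm:main}(b,c) hold for all such data, without \eqref{weight}.

\smallskip\noindent (b) Suppose that $A_*$ is an instanton of type $(\alpha,\kappa)$ which is not split. Let $\eps>0$, and let $w>0$ be a bounded function tending to zero at infinity. There is a smooth connection $A_0=A_*+a$ of the same type, satisfying \eqref{gap} and
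\[
\|a\|_{L^4}+\|\nabla_{A_*}a\|_{L^2}<\eps,\qquad \int_M\frac{w\,|F^+_{A_0}|}{1+r^2}\,dV<\infty,
\]
such that no admissible solution starting at $A_0$ converges, even in $L^2_{loc}$ and after time-dependent gauge transformations.
\end{thm}

In particular, the weight in \eqref{weight} cannot be improved. Theorem \ref{thm:class} has the following special cases.

\begin{enumerate}
\item If $\alpha$ is irreducible, its centralizer is finite. Condition \eqref{gap} alone then gives convergence, in every charge.
\item On $\R^4$, only flat instantons are split. Condition \eqref{gap} therefore suffices in charge zero, in agreement with \cite{OT}. It fails to suffice arbitrarily near \emph{every} instanton of positive charge.
\item If $M\ne\R^4$, the Levi-Civita connection on the negative spinor bundle is an irreducible instanton, and $\alpha$ is the inclusion $\Gamma\subset\SU(2)$. All nearby solutions converge on the spaces of type $D$ and $E$. On the spaces of type $A$, some do not.
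\end{enumerate}

The blow-up argument of \cite{DW} is replaced here by a linear estimate, Theorem \ref{thm:coercive}, in which $F^-$ does not appear. It is a quantitative form of the gap theorems of Gursky--Kelleher--Streets \cite{GKS} and Vieira \cite{Vi}. To control $F^-$ we use Waldron's stress-energy argument \cite{W1,W2}. The slowly oscillating tails in Theorem \ref{thm:class}(b) are modeled on \cite{GNT,SWZZ}, but we analyze them with Donaldson's comparison principle \cite{Do}, which needs no symmetry.

We do not address uniqueness of solutions, existence for infinite energy, or the analogue of Theorem \ref{thm:class} when $\pi_1(M)\neq1$. The $L^p$ hypothesis of \cite{DW} also yields decay rates, and a larger range of $q$ when $p<\frac43$, which we do not reprove.

\section{Sobolev constant and linear gap theorem}

Fix $o\in M$, and write $r=\dist(o,\cdot)$ and $B_R=B_R(o)$. By \cite{BKN}, $M$ is ALE of order $4$. Let $\rho\ge1$ be a smooth function equal to the Euclidean radius far out on the end, so that $|\rho-r|\le C$. Put
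\[
Y_R=\{\rho=R\},\qquad U_R=\{R\le\rho\le2R\},\qquad Q_R(x,t)=B_R(x)\times[t-R^2,t].
\]
We write $\|\cdot\|_p$ for the $L^p$ norm, and $\Delta=-d^*d$ on functions. As in \cite{DW}, $|e^1\wedge e^2|=1$ and $|\xi|^2=-\Tr\xi^2$ on $\mathfrak{su}(n)$.

The sharp Sobolev inequality on $M$ is due to Viaclovsky \cite{Via} and Balogh--Krist\'aly \cite{BK}; see \cite[Theorem 2.2]{DW}. It reads
\begin{equation}\label{sob}
S\|f\|_4^2\le\|\nabla f\|_2^2,\qquad S=\frac{8\pi}{\sqrt{6|\Gamma|}}.
\end{equation}
Combining it with the Euclidean Hardy inequality near $o$ and on the end gives
\begin{equation}\label{hardy}
\int r^{-2}f^2\le C\|\nabla f\|_2^2.
\end{equation}
Balls of radius $R$ have volume comparable to $R^4$, and we use three consequences of the Li--Yau Harnack inequality \cite{LY,SC}.
\begin{itemize}
\item The heat kernel is at most $Ct^{-2}e^{-\dist(x,y)^2/5t}$.
\item For some $\gamma>0$, solutions of the heat equation satisfy $\operatorname{osc}_{Q_\ell}f\le C(\ell/R)^\gamma\sup_{Q_R}|f|$ for $\ell\le R$.
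\item The Dirichlet heat kernel of $B_R$ is at least $cR^{-4}$ on $B_{R/2}\times B_{R/2}$, for times in $[R^2/4,R^2]$.
\end{itemize}

The Weitzenb\"ock formula for $\omega\in\Omega^+(\gE)$ is
\begin{equation}\label{weitz}
2D^+D^*\omega=\nabla^*\nabla\omega-\{F^+,\omega\}.
\end{equation}
In a suitably oriented orthonormal frame of $\Lambda^+$, we have $\{\eta,\omega\}_1=\sqrt2([\eta_2,\omega_3]-[\eta_3,\omega_2])$, and cyclically. Since $|[\xi,\xi']|\le\sqrt2|\xi||\xi'|$ on $\mathfrak{su}(n)$,
\begin{equation}\label{cubic}
|\langle\{\eta,\omega\},\omega\rangle|=2\sqrt2\,\Big|\sum_{\rm cyc}\langle\eta_1,[\omega_2,\omega_3]\rangle\Big|\le c_0|\eta||\omega|^2,\qquad c_0=\frac4{\sqrt3}.
\end{equation}
Note that \eqref{gap} says exactly that $c_0\|F^+_{A_0}\|_2<2S$.

\begin{thm}\label{thm:coercive}
Let $\theta<1$, and let $A$ be a connection over an open set $\Omega\subset M$ with $c_0\|F_A^+\|_{L^2(\Omega)}\le2\theta S$. There is a constant $C_1$, depending only on $\theta$ and $|\Gamma|$, such that
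\[
\|\nabla_A\omega\|_2^2\le C_1\|D_A^*\omega\|_2^2
\]
for all Lipschitz $\omega\in\Omega^+(\gE)$ with compact support in $\Omega$.
\end{thm}

\begin{proof}
We may assume that $\omega$ is smooth. Put $u=|\omega|$, $v=u^{1/2}$, $V=|F_A^+|$, and $\mathcal E=|D^*\omega||\nabla\omega|$.

We need the refined Kato inequality (cf.\ \cite{Ra,GKS}) with an error term. Write $\omega=f_1(e^{12}+e^{34})+f_2(e^{13}+e^{42})+f_3(e^{14}+e^{23})$. Three of the components of $-D^*\omega$ are
\[
\nabla_1f_1-\nabla_3f_3+\nabla_4f_2,\qquad\nabla_1f_2+\nabla_2f_3-\nabla_4f_1,\qquad\nabla_1f_3-\nabla_2f_2+\nabla_3f_1.
\]
Hence $|\nabla_1\omega|^2\le2(|\nabla\omega|^2-|\nabla_1\omega|^2)+C\mathcal E$. Choosing $e_1$ along $\nabla u$ gives
\[
|\nabla\omega|^2\ge\tfrac32|\nabla u|^2-C\mathcal E.
\]

For $\tau>0$, let $z=(v-\tau)_+$ and $\psi(u)=zu^{-3/2}$. On $\{v>\tau\}$ we have $\frac32\psi+u\psi'=\frac1{2u}$ and $\psi+u|\psi'|\le C/u$. On this set, therefore,
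\[
\langle\nabla\omega,\nabla(\psi\omega)\rangle=\psi|\nabla\omega|^2+u\psi'|\nabla u|^2\ge2|\nabla z|^2-C\mathcal E/u.
\]
Pair \eqref{weitz} with $\psi\omega$, and use \eqref{sob} and \eqref{cubic}. This gives
\[
2S\|z\|_4^2\le c_0\int Vvz+C\int_{v>\tau}\frac{\mathcal E}u.
\]
Fix $K\ge2$ with $\theta K/(K-1)<1$. On $\{v>K\tau\}$ we have $v\le\frac K{K-1}z$, so this set contributes at most $2\theta S\frac K{K-1}\|z\|_4^2$ to the first term. This can be absorbed. On $\{\tau<v\le K\tau\}$ we have $vz\le K^2\tau^2$. Thus
\[
\tau^2|\{v>K\tau\}|^{\frac12}\le\|z\|_4^2\le C\tau^2\|V\|_{L^2(\tau<v\le K\tau)}|\{v>\tau\}|^{\frac12}+C\int_{v>\tau}\frac{\mathcal E}u.
\]
We now iterate over level sets, in the manner of De Giorgi. For $k\in\mathbb Z$, set
\[
y_k=K^{4k}|\{v>K^k\}|^{\frac12},\qquad\epsilon_k=\|V\|_{L^2(K^k<v\le K^{k+1})},\qquad b_k=K^{2k}\int_{v>K^k}\frac{\mathcal E}u.
\]
Then $y_{k+1}\le C(\epsilon_ky_k+b_k)$, the sequence $y_k$ is bounded, and $\sum b_k\le2\int\mathcal E$. Moreover $\sum\epsilon_k^2\le\|V\|_2^2\le C$, so a product of $j$ of the $\epsilon_k$ with distinct indices is at most $(C/\sqrt j)^j$. Iterating the recursion gives
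\[
y_{k+1}\le Cb_k+C\sum_{j\ge1}(C/\sqrt j)^j\,b_{k-j}.
\]
Consequently
\[
\|\omega\|_4^2\le C\Big(\sum y_k^2\Big)^{\frac12}\le C\sum y_k\le C\|D^*\omega\|_2\|\nabla\omega\|_2.
\]
Finally, \eqref{weitz} gives $\|\nabla\omega\|_2^2\le2\|D^*\omega\|_2^2+c_0\|V\|_2\|\omega\|_4^2$, and the theorem follows.
\end{proof}

\section{Basic energy identities}

From now on $F=F_{A(t)}$, $u=|F^+|$, and $u_0=u(\cdot,0)$. Since $D^*F=2D^*F^+$, we have
\begin{equation}\label{evol}
\p_tF^+=-2D^+D^*F^+=-\nabla^*\nabla F^++\{F^+,F^+\}.
\end{equation}
In particular $(\p_t-\Delta)u\le c_0u^2$ weakly.

\subsection{Energy identities}\label{ss:energy}
For a self-dual form $\omega$ and a function $f$, we have the pointwise identity
\begin{equation}\label{ims}
\langle D^*\omega,D^*(f^2\omega)\rangle=|D^*(f\omega)|^2-\tfrac12|\nabla f|^2|\omega|^2.
\end{equation}
For compactly supported $\varphi\ge0$, the following hold:
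\begin{align}
\frac d{dt}\int\varphi^2u^2&=-4\|D^*(\varphi F^+)\|_2^2+2\int|\nabla\varphi|^2u^2,\label{E0}\\
\frac d{dt}\int\varphi|F|^2&\le C\int|\nabla\varphi||F||D^*F|,\label{E1}\\
\frac d{dt}\int\varphi|F|^2&\le C\int|\nabla^2\varphi||F|\,u.\label{E2}
\end{align}
The first follows from \eqref{ims}. In the other two, the left side equals
\[
-2\int\varphi|D^*F|^2+2\int\langle D^*F,\iota_{\nabla\varphi}F\rangle.
\]
This gives \eqref{E1}. For \eqref{E2} we follow \cite{W2}: the 1-form $X\mapsto\langle D^*F,\iota_XF\rangle$ is, up to a constant, the divergence of the stress-energy tensor $\langle F^+_{ik},F^-_{jk}\rangle$, so we may integrate by parts again.

Taking $\varphi=\chi^4$ in \eqref{E2}, with $0\le\chi\le1$, gives
\begin{equation}\label{E3}
\|\chi^2F(t)\|_2\le\|\chi^2F(0)\|_2+C\sup\big(|\nabla\chi|^2+|\nabla^2\chi|\big)\int_0^t\|u\|_{L^2(\operatorname{supp}\chi)}\,ds.
\end{equation}
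For an admissible solution with $u_0\in L^2$, we may let the cutoffs in \eqref{E0} and \eqref{E3} tend to $1$. We obtain
\begin{equation}\label{global}
\|u(t)\|_2^2+\int_0^t\|D^*F\|_2^2\,ds=\|u_0\|_2^2,\qquad\|F(t)\|_2\le\|F(0)\|_2.
\end{equation}
In the same way, \eqref{E0} extends to functions $\varphi$ that are constant near infinity. If the energy is finite, so do \eqref{E1} and \eqref{E2}, and the charge is conserved \cite[Lemma 3.2]{DW}.

\subsection{$\eps$-regularity}
We recall the standard estimates for the full curvature; see \cite[\S\S2--3]{W1}. There are constants $\eps_0,c>0$ as follows. If $\ell\le c\rho(x)$ and $\int_{B_\ell(x)}|F(s)|^2\le\eps_0$ for all $s\in[t-\ell^2,t]$, then
\begin{equation}\label{epsreg}
|\nabla^kF(x,t)|\le C_k\ell^{-2-k},\qquad|\nabla^kD^*F(x,t)|\le C_k\ell^{-3-k}\|D^*F\|_{L^2(Q_\ell(x,t))}.
\end{equation}
Under the same smallness assumption on $[0,t]$, the curvature and its derivatives are locally bounded up to time zero in terms of the initial data.

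\subsection{Holonomy at infinity}\label{ss:hol}
Identify $Y_R$ with $Y=S^3/\Gamma$, carrying the unit round metric. Up to gauge there are finitely many flat connections $\Theta_\alpha$ on $Y$, indexed by conjugacy classes of representations $\alpha:\Gamma\to\SU(n)$. They are at positive distance from one another in $L^2$ modulo gauge.

A connection $\Theta$ on $Y$ with $\|F_\Theta\|_2$ small is gauge equivalent to some $\Theta_\alpha+b$, with
\begin{equation}\label{slice}
\|b\|_4\le C\|F_\Theta\|_2.
\end{equation}
Indeed, by Uhlenbeck compactness \cite{U2} we can put $\Theta$ in Coulomb gauge relative to a nearby $\Theta_\alpha$, with $\|b\|_4$ small. Since $\Gamma$ is finite, $H^1(Y;\operatorname{ad}\alpha)=0$. Hence $\|b\|_{W^{1,2}}\le C\|F_\Theta\|_2+C\|b\|_4^2$, which gives \eqref{slice}.

\begin{lemma}\label{lem:hol}
Suppose that $\int_{\rho\ge R}|F_A|^2\le\eps$, with $R$ large and $\eps$ small.

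\noindent (a) There is a unique $\alpha$, the \emph{holonomy at infinity} of $A$, such that every restriction $A|_{Y_{R'}}$ with $R'\ge R$ is within $C\sqrt\eps$ of $\Theta_\alpha$ in $L^2$ modulo gauge. It is constant along $C^0_{loc}$-continuous paths of connections satisfying the hypothesis.

\noindent (b) Put $e(R)=R\int_{Y_R}|F_A|^2$, and suppose that $e(R)<\eta$ with $\eta$ small. There is a smooth connection $A^R$, of the same type as $A$, which equals $A$ on $\{\rho\le R\}$, is flat on $\{\rho\ge2R\}$, and satisfies $\int_{U_R}|F_{A^R}|^2\le C\eta$. In particular,
\[
\Big|\int_{\rho\ge R}\Tr F_A\wedge F_A\Big|\le Ce(R).
\]
\end{lemma}

\begin{proof}
(a) Each dyadic annulus contains a slice with $e\le C\eps$, to which \eqref{slice} applies. In radial gauge, the radial derivative of $A$ is a component of $F_A$. The other slices of the annulus are therefore within $C\sqrt\eps$ of this one. Both assertions follow by connectedness.

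(b) Write $A|_{Y_R}=\Theta_\alpha+b$ as in \eqref{slice}. Continue $A$, in radial gauge, by $\Theta_\alpha+\chi(\rho/R)b$, where $\chi$ is a cutoff, and smooth the result in a thin collar outside $Y_R$. The new curvature is $\chi F_{\Theta_\alpha+b}+(\chi^2-\chi)b\wedge b+d\chi\wedge b$, which gives the bound.

Do the same at a larger radius $R'$ with $e(R')$ small. Then $\kappa(A^{R'})-\kappa(A^R)$ is an integer, since both connections are flat near infinity with the same holonomy. It is also small, so it vanishes. Letting $R'\to\infty$ with $e(R')\to0$ gives $\kappa(A^R)=\kappa(A)$.
\end{proof}

By \eqref{E2}, the energy of a finite-energy solution near infinity is uniformly small on bounded time intervals. The flow therefore preserves the type.

\section{Curvature decay in $L^2\cap L^\infty$}

\begin{lemma}\label{lem:mv}
Let $\theta<1$. Suppose that $A$ solves \eqref{ymf} on $Q_R(x,t)$, with $c_0\|u(s)\|_{L^2(B_R(x))}\le2\theta S$ for all $s\in[t-R^2,t]$. Then
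\[
u(x,t)^2\le CR^{-6}\iint_{Q_R(x,t)}u^2,
\]
where $C$ depends only on $\theta$ and $|\Gamma|$.
\end{lemma}

\begin{proof}
Rescale so that $R=1$. For $\varphi$ supported in $B_1(x)$, \eqref{E0} and Theorem \ref{thm:coercive} give
\begin{equation}\label{cacc}
\frac d{dt}\int\varphi^2u^2+\frac4{C_1}\|\nabla(\varphi F^+)\|_2^2\le2\int|\nabla\varphi|^2u^2.
\end{equation}
By \eqref{sob} and H\"older's inequality, $\iint_{Q_{3/4}}u^3\le C$.

Choose $p\in(2,3)$ with $(1-\frac2p)^2\le1/C_1$, and put $f=\varphi u^{\frac p2-1}$. The form $fF^+$ is Lipschitz. Where $u>0$ we have
\[
u\nabla f=\big(1-\tfrac2p\big)\nabla(\varphi u^{\frac p2})+\tfrac2p\,u^{\frac p2}\nabla\varphi.
\]
By \eqref{ims}, Theorem \ref{thm:coercive}, and the ordinary Kato inequality,
\[
\frac1p\frac d{dt}\int\varphi^2u^p=-2\|D^*(fF^+)\|_2^2+\int_{u>0}u^2|\nabla f|^2\le2\int|\nabla\varphi|^2u^p.
\]
With a cutoff in time, it follows that $\|u(s)\|_{L^p(B_{1/2}(x))}\le C$ for $s\ge t-\frac14$. Thus $(\p_t-\Delta)u\le(c_0u)u$ has a potential bounded in $L^\infty_tL^p_x$, with $p>2$. Moser iteration \cite[Theorem 19.1]{Li} completes the proof.
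\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By \eqref{global}, the hypothesis of Lemma \ref{lem:mv} holds everywhere with a fixed $\theta$. Letting $\varphi\to1$ in \eqref{cacc} gives $\int_0^\infty\|\nabla F^+\|_2^2\,dt\le C\|u_0\|_2^2$. Lemma \ref{lem:mv} with $R^2=t/2$, H\"older's inequality, and \eqref{sob} then give
\begin{equation}\label{sup}
t^2\|u(t)\|_\infty^2\le C\int_{t/2}^t\|\nabla F^+\|_2^2\,ds.
\end{equation}
This proves the estimate, and shows that $t\|u(t)\|_\infty\to0$. By \eqref{hardy}, we also have
\begin{equation}\label{spacetime}
\int_0^\infty\!\!\int_Mr^{-2}u^2\le C\|u_0\|_2^2.
\end{equation}
Now \eqref{E0}, with an exterior cutoff, gives
\[
\sup_t\int_{\rho\ge2R}u(t)^2\le\int_{\rho\ge R}u_0^2+C\int_0^\infty\!\!\int_{U_R}r^{-2}u^2.
\]
The right side tends to zero as $R\to\infty$. Hence $\|u(t)\|_2\to0$.
\end{proof}

We record one more consequence of \eqref{cacc}. For $\ell^2\le t$,
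\begin{equation}\label{cacc2}
\|\nabla F^+\|_{L^2(Q_\ell(x,t))}\le C\ell^2\sup_{B_{2\ell}(x)\times[t-\ell^2,t]}u.
\end{equation}

\begin{prop}\label{prop:exist}
If $A_0$ has finite energy and satisfies \eqref{gap}, then there is an admissible solution starting at $A_0$.
\end{prop}

\begin{proof}
Make $g$ and $A_0$ products in a thin collar of $Y_R$, and double $\{\rho\le R\}$. If the collar is thin enough, the doubled connection has energy at most $2\YM(A_0)+1$. On a closed oriented 4-manifold, the flow from smooth data exists smoothly for all time \cite{W2}. Call this solution $A_R(t)$.

Fix $T$ and a compact set $K\subset M$. By \eqref{E0}, the self-dual energy of $A_R(t)$ on $\{\rho\le R/4\}$ is at most $\|F^+_{A_0}\|_2^2+CT/R^2$ for $t\le T$. For large $R$, Lemma \ref{lem:mv} therefore bounds $|F^+_{A_R}|$ near $K$, uniformly on $[t_0,T]$ for each $t_0>0$.

The energy is small on balls of a fixed small radius near $K$ up to some time $t_0>0$ independent of $R$. This follows from \eqref{E1} and the global energy identity. For later times, use \eqref{E2} with a logarithmic cutoff, for which $\|\nabla^2\varphi\|_2$ is as small as we wish. We find that the energy remains small up to time $T$, on balls of a smaller fixed radius.

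By $\eps$-regularity, the curvature and its derivatives are bounded on $K\times[0,T]$, uniformly in $R$. Integrating \eqref{ymf} bounds $A_R$ in every $C^k$. A diagonal subsequence converges to a smooth solution on $M\times[0,\infty)$, whose energy is bounded by Fatou's lemma.
\end{proof}

\section{Improved decay under the weighted condition}

For an admissible solution satisfying \eqref{gap}, define
\[
m(t)=\sup\{u(x,s):x\in B_{4\sqrt t},\ t/2\le s\le t\}.
\]
The next estimate rests on the fact that the weight in Hardy's inequality is the decay rate of the Green's function.

\begin{prop}\label{prop:m}
We have
\[
\int_0^\infty m(t)\,dt\le C\int_Mr^{-2}u_0+C\|u_0\|_2^2.
\]
\end{prop}

\begin{proof}
Test $(\p_t-\Delta)u\le c_0u^2$ against the heat kernel times a spatial cutoff. The cutoff errors vanish in the limit because $u\in L^\infty_tL^2_x$. Hence
\[
u(s)\le e^{s\Delta}u_0+c_0\int_0^se^{(s-s')\Delta}u(s')^2\,ds'.
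\]
Split the integral at $s/2$. Use the Gaussian bound on the first part and \eqref{sup} on the second. This gives
\[
m(t)\le\frac C{t^2}\int_Me^{-r^2/Ct}\Big(u_0+\int_0^\infty u^2\,ds\Big)dV+\frac Ct\int_{t/8}^t\|\nabla F^+\|_2^2\,ds.
\]
Since $\int_0^\infty t^{-2}e^{-r^2/Ct}\,dt=Cr^{-2}$, the result follows from \eqref{spacetime} and Theorem \ref{thm:main}(a).
\end{proof}

\begin{cor}\label{cor:length}
For every $\ell>0$,
\[
\sum_{k\ge0}\|D^*F\|_{L^2(B_\ell\times[k\ell^2,(k+1)\ell^2])}\le C\mathcal N,\qquad\text{where }\ \mathcal N=\|u_0\|_2+\int_Mr^{-2}u_0.
\]
In particular, $\|A(t)-A_0\|_{L^2(B_\ell)}\le C\ell\mathcal N$ for all $t$.
\end{cor}

\begin{proof}
The first two terms are bounded by \eqref{global}. For $k\ge2$, \eqref{cacc2} bounds the $k$th term by $C\int_{(k+1)\ell^2}^{(k+2)\ell^2}m\,dt$. The last assertion follows from Cauchy--Schwarz in time.
\end{proof}

\section{Convergence of $A(t)$}

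\begin{lemma}\label{lem:crit}
Let $A(t)$ be an admissible solution satisfying \eqref{gap}. Suppose that
\begin{itemize}
\item[(i)] each $x\in M$ has a ball with $\limsup_{t\to\infty}\int_{B_\lambda(x)}|F(t)|^2<\eps_0$;
\item[(ii)] $\sum_k\|D^*F\|_{L^2(K\times[k,k+1])}<\infty$ for each compact set $K$.
\end{itemize}
Then $A(t)$ converges in $C^\infty_{loc}$ to an ASD connection $A_\infty$. Suppose also that
\begin{itemize}
\item[(iii)] $\sup_t\int_{\rho\ge R}|F(t)|^2\to0$ as $R\to\infty$.
\end{itemize}
Then the curvature converges in $L^2$, and $A_\infty$ has the type of $A_0$. Moreover, for large $t$,
\begin{equation}\label{inner}
|D^*F|\le Cm(t)/\rho\quad\text{on }\{\rho\le\sqrt t\},
\end{equation}
and $\|D^*F\|_{L^q(\rho\ge\sqrt t)}$ is integrable near $t=\infty$ for every $q>4$.
\end{lemma}

\begin{proof}
By (i), (ii), and \eqref{epsreg}, each $\sup_K|\nabla^kD^*F|$ is integrable in time. Integrating \eqref{ymf}, and inducting on the number of derivatives, gives convergence in $C^\infty_{loc}$. The limit is ASD by Theorem \ref{thm:main}(a).

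Under (iii), the curvature converges in $L^2$, so the charge passes to the limit. So does the holonomy, by Lemma \ref{lem:hol}(a). By (i) and (iii), for large $t$ we may apply \eqref{epsreg} at every point, at all scales $\ell\le c\min\{\rho,\sqrt t\}$. Together with \eqref{cacc2}, this gives \eqref{inner}. It also gives $|D^*F|\le Ct^{-3/2}$ on $\{\rho\ge\sqrt t\}$. Hence
\[
\|D^*F\|_{L^q(\rho\ge\sqrt t)}\le Ct^{-\frac32(1-\frac2q)}\|D^*F\|_2^{\frac2q}.
\]
This is integrable by H\"older's inequality and \eqref{global}, because $\frac32\cdot\frac{q-2}{q-1}>1$ when $q>4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b,c)]
Existence is Proposition \ref{prop:exist}. Assume \eqref{weight}. Then $m$ is integrable by Proposition \ref{prop:m}, and (ii) follows from Corollary \ref{cor:length}.

By \eqref{E3}, the energy on each compact set is bounded for all time. Fix $x$. For small $\lambda$, a standard cutoff for $B_\lambda(x)\subset B_{2\lambda}(x)$ has $\|\nabla^2\varphi\|_2\le C$. For large $T$ and $t\ge T$, \eqref{E2} therefore gives
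\[
\int_{B_\lambda(x)}|F(t)|^2\le\int_{B_{2\lambda}(x)}|F(T)|^2+C_x\int_T^\infty m\,ds.
\]
Choosing first $T$ and then $\lambda$ proves (i), and hence (b).

If the energy is finite, \eqref{E2} with an exterior cutoff gives
\[
\int_{\rho\ge2R}|F(t)|^2\le\int_{\rho\ge R}|F(0)|^2+C\int_0^\infty R^{-2}\|u\|_{L^2(U_R)}\,ds.
\]
Splitting the last integral at $s=R^2$, we bound it by
\[
C\Big(\int_0^\infty\!\!\int_{U_R}r^{-2}u^2\Big)^{\frac12}+C\int_{R^2}^\infty m\,ds.
\]
This tends to zero by \eqref{spacetime}, proving (iii). Finally, $\rho^{-1}\in L^q$ for $q>4$. Lemma \ref{lem:crit} then shows that $\|D^*F\|_q$ is integrable near $t=\infty$.
\end{proof}

\begin{rmk}
The constant in \eqref{gap} cannot be increased on any hyperK\"ahler $M$. Since $\Gamma$ fixes $\Lambda^+\R^4$, the standard self-dual instanton of scale $\lambda$, in regular gauge, descends to $\R^4/\Gamma$. Cut it off at radius $\sqrt\lambda$ and place it on the end of $M$. As $\lambda\to\infty$, we have $\|F^+\|_2^2\to8\pi^2/|\Gamma|$ and $\kappa\to-1/|\Gamma|$. These connections satisfy \eqref{weight}, but their charge is negative, so $\|F^+(t)\|_2^2\ge-8\pi^2\kappa>0$ for all time.
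\end{rmk}

\section{Convergence without a decay hypothesis}

In this section $M$ is hyperK\"ahler, and $A(t)$ is a finite-energy solution satisfying \eqref{gap}. Constants $C$ may depend on the solution. We first show that energy cannot drift between scales at a polynomial rate.

\begin{lemma}\label{lem:confine}
For every $\delta>0$ and $x\in M$, we have
\[
\sup_{0\le s\le t}\int_{\rho\ge t^\delta}|F(s)|^2\to0\qquad\text{and}\qquad\int_{B_{t^{-\delta}}(x)}|F(t)|^2\to0
\]
as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{sup}, the quantity $\eta(T)^2=\int_T^\infty s\|u\|_\infty^2\,ds$ tends to zero as $T\to\infty$. For $1\le T\le t$,
\[
\int_T^t\|u\|_\infty\,ds\le\eta(T)\sqrt{\log t}.
\]
Let $\varphi$ be a cutoff function of $\log\rho/\log t$, vanishing for $\rho\le t^{\delta/2}$ and equal to $1$ for $\rho\ge t^\delta$. Then $\|\nabla^2\varphi\|_2\le C/\sqrt{\log t}$, and $\|\nabla^2\varphi\|_\infty\to0$. For $s\le t$, \eqref{E2} gives
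\[
\int\varphi|F(s)|^2\le\int\varphi|F(0)|^2+CT\|\nabla^2\varphi\|_\infty+C\eta(T).
\]
Let $t\to\infty$, and then $T\to\infty$.

For the second limit, use a logarithmic cutoff between the radii $t^{-\delta}$ and $t^{-\delta/2}$ about $x$. The same argument gives $\int\varphi|F(t)|^2\le\int\varphi|F(T)|^2+C\eta(T)$.
\end{proof}

\begin{prop}\label{prop:split}
Suppose that every instanton with the type $(\alpha,\kappa)$ of $A_0$ is split. There is $\delta>0$ such that, for all large $t$,
\begin{equation}\label{fast}
\int_{t-1}^t\int_{B_{4t^\delta}}|\nabla F^+|^2\le Ct^{-2-4\delta}.
\end{equation}
\end{prop}

\begin{proof}
Fix a large time $t$. We will approximate $A(t)$ by an instanton, and $F^+$ by a parallel section. The exponents $\nu$ and $\gamma$ below do not depend on $t$ or $\delta$, and we will take $\delta=\gamma\nu/40$.

\smallskip\noindent\emph{Step 1: a slice with small curvature.}
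We use the usual Chern--Simons argument on a neck. For $0\le\sigma\le\frac18\log t$, let
\[
N_\sigma=\{|\log\rho-\tfrac14\log t|\le\sigma\},\qquad f(\sigma)=\int_{N_\sigma}|F(t)|^2.
\]
By Lemma \ref{lem:confine}, the energy of $A(t)$ on $\{\rho\ge t^{1/8}\}$ is small. The derivative $f'(\sigma)$ is comparable to the sum of the values of $e(\cdot)$ on the two boundary slices of $N_\sigma$. If this sum is small, Lemma \ref{lem:hol}(b) gives
\[
f(\sigma)\le2\int_{N_\sigma}u^2+\Big|\int_{N_\sigma}\Tr F\wedge F\Big|\le Ct^{-\frac12}+C_2f'(\sigma),
\]
where $C_2$ depends only on $M$ and $n$. If the sum is not small, the same inequality holds because $f$ is small. Integrating, we obtain $f(1)\le Ct^{-2\nu}$ for some $\nu\in(0,\frac14]$. There is therefore a radius $R\in[t^{1/4},2t^{1/4}]$ with $e(R)<Ct^{-2\nu}$.

\smallskip\noindent\emph{Step 2: a nearby instanton.}
Let $A^R$ be the connection obtained from $A(t)$ by Lemma \ref{lem:hol}(b). Since $u\le C/t$,
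\[
\|F^+_{A^R}\|_2+\int r^{-2}|F^+_{A^R}|\le CR^2/t+Ct^{-\nu}\le Ct^{-\nu}.
\]
By Theorem \ref{thm:main}, there is a solution starting at $A^R$ which converges to an instanton $A_*$ of type $(\alpha,\kappa)$. By hypothesis, $A_*$ is split. Corollary \ref{cor:length} gives
\begin{equation}\label{close}
\|A(t)-A_*\|_{L^2(B_\ell)}\le C\ell t^{-\nu}\qquad(\ell\le R/2).
\end{equation}
Put $L=t^{\nu/8}$ and $a(s)=A(s)-A_*$. By \eqref{cacc2},
\begin{equation}\label{aL}
\|\nabla F^+\|_{L^2(Q_{2L}(o,t))}\le CL^2/t.
\end{equation}
For $s\in[t-L^2,t]$, it follows that $\|A(s)-A(t)\|_{L^2(B_{2L})}\le CL^3/t$. Hence $\|a(s)\|_{L^2(B_{2L})}\le CLt^{-\nu}$.

\smallskip\noindent\emph{Step 3: comparison with a linear equation.}
Write $\nabla_*=\nabla_{A_*}$. Let $\omega$ solve
\[
\p_s\omega+\nabla_*^*\nabla_*\omega=0\quad\text{on }\{\rho<L\}\times[t-L^2,t],
\]
with $\omega=F^+$ on the parabolic boundary. By the maximum principle, $|\omega|\le C/t$. Put $\psi=F^+-\omega$, and test the difference of the two equations against $\psi$. With norms taken over $\{\rho<L\}$, we obtain
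\[
\frac12\frac d{ds}\|\psi\|_2^2+\|\nabla_*\psi\|_2^2\le\frac Ct\|a\|_2\big(\|\nabla_*\psi\|_2+\|\nabla_{A(s)}F^+\|_2\big)+\frac{CL^4}{t^3}.
\]
Integrating in time and using \eqref{aL} gives
\begin{equation}\label{psi}
\iint|\nabla_*\psi|^2\le CL^4t^{-2-\nu}=Ct^{-2-\nu/2}.
\end{equation}

\smallskip\noindent\emph{Step 4: the linear solution is almost parallel.}
Write $Q_\ell=Q_\ell(o,t)$. We claim that for some $\gamma\in(0,1)$ there is a $\nabla_*$-parallel form $\omega_0$ with
\begin{equation}\label{holder}
|\omega-\omega_0|\le Ct^{-1}(t^\delta/L)^\gamma\quad\text{on }Q_{8t^\delta}.
\end{equation}
Let $\phi_1,\dots,\phi_d$ be a pointwise orthonormal basis of the $\nabla_*$-parallel sections of $\gE$. Since $A_*$ is split, $d$ is the dimension of the kernel of $\nabla_\alpha=\nabla_{\Theta_\alpha}$ on $\gE|_Y$.

In a parallel frame of $\Lambda^+$, write each component of $\omega$ as $\sum f_i\phi_i+\phi$, with $\phi$ pointwise orthogonal to the $\phi_i$. The $f_i$ solve the scalar heat equation, so they satisfy the H\"older estimate. It remains to bound $\phi$, which solves the same equation as $\omega$.

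Let $6t^\delta\le\ell\le L/2$. By Lemmas \ref{lem:confine} and \ref{lem:hol}(a), every slice of $A(t)$ in $U_{\ell/6}$ is within $o(1)$ of $\Theta_\alpha$, where $o(1)$ refers to $t\to\infty$. By \eqref{close} and Chebyshev's inequality, the same is true of $A_*$ on at least half of these slices. Let $U'\subset B_{\ell/2}$ be their union.

On such a slice, choose a gauge in which $A_*=\Theta_\alpha+b$ with $\|b\|_{L^2(Y)}=o(1)$. Then $\|\nabla_\alpha\phi_i\|_{L^2(Y)}=o(1)$, so each $\phi_i$ is within $o(1)$ of $\ker\nabla_\alpha$. As this kernel has dimension $d$, the $\phi_i$ almost span it. The projection of $\phi$ to the kernel therefore has norm $o(1)\|\phi\|_{L^2(Y)}$, and
\begin{equation}\label{poincare}
\|\phi\|_{L^2(Y)}\le C\|\nabla_\alpha\phi\|_{L^2(Y)}\le C\|\nabla_*\phi\|_{L^2(Y)}+o(1)\|\phi\|_{L^\infty(Y)}.
\end{equation}

Now put $N=\sup_{Q_\ell}|\phi|^2$ and $z=N-|\phi|^2\ge0$. Then $(\p_s-\Delta)z=2|\nabla_*\phi|^2$. Duhamel's formula and the lower bound for the Dirichlet heat kernel give
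\[
\inf_{Q_{\ell/4}}z\ge c\,\ell^{-6}\int_{t-\ell^2}^{t-\ell^2/2}\!\!\int_{U'}\big(N-|\phi|^2+\ell^2|\nabla_*\phi|^2\big).
\]
By \eqref{poincare}, the right side is at least $c'N$, where $c'>0$ depends only on $M$ and $\alpha$. Thus
\[
\sup_{Q_{\ell/4}}|\phi|^2\le(1-c')\sup_{Q_\ell}|\phi|^2.
\]
Iterating from $\ell=L/2$ proves \eqref{holder}.

\smallskip\noindent\emph{Step 5: conclusion.}
Caccioppoli's inequality for $\omega-\omega_0$ gives
\[
\iint_{Q_{4t^\delta}}|\nabla_*\omega|^2\le Ct^{4\delta-2}(t^\delta/L)^{2\gamma}\le Ct^{-2+6\delta-\gamma\nu/4}=Ct^{-2-4\delta}.
\]
Since $|\nabla_{A(s)}F^+|\le|\nabla_*\omega|+|\nabla_*\psi|+C|a|/t$, the estimate \eqref{fast} follows from \eqref{psi} and the bound on $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(a)]
We verify the hypotheses of Lemma \ref{lem:crit}. Estimate \eqref{fast} gives (ii), together with
\[
\int_T^\infty\|D^*F(t)\|_{L^2(B_{4t^\delta})}\,dt\le CT^{-2\delta}.
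\]
Fix $x$. For $T$ large and $t\ge T$, \eqref{E1} then gives
\begin{align*}
\int_{B_{T^{-\delta}/2}(x)}|F(t)|^2&\le\int_{B_{T^{-\delta}}(x)}|F(T)|^2+CT^{-\delta},\\
\int_{\rho\ge2T^\delta}|F(t)|^2&\le\int_{\rho\ge T^\delta}|F(T)|^2+CT^{-3\delta}.
\end{align*}
By Lemma \ref{lem:confine}, which also covers the times $t\le T$, these imply (i) and (iii).

Finally, let $q>4$. On $\{\rho\le t^\delta\}$, we have $|D^*F|\le Ct^{-1-2\delta}$ by \eqref{fast} and \eqref{epsreg} at a fixed scale. On $\{t^\delta\le\rho\le\sqrt t\}$, we have $|D^*F|\le C/(t\rho)$ by \eqref{inner}. Hence
\[
\|D^*F\|_{L^q(\rho\le\sqrt t)}\le Ct^{-1-\delta}+Ct^{-1-\delta(1-4/q)}.
\]
This is integrable, so $A(t)$ converges in $L^q$.
\end{proof}

\section{Failure of convergence}

Let $M$ be hyperK\"ahler, and let $A_*$ be an instanton that is not split. In a suitable gauge on the end,
\begin{equation}\label{asym}
A_*=\Theta_\alpha+b,\qquad|\nabla^jb|=O(\rho^{-3-j}).
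\end{equation}
This is Uhlenbeck's removable singularity theorem \cite{U1} on the conformal orbifold compactification of $M$; see \cite{Kr,KN}. Let $\mathcal L\subset\operatorname{End}\C^n$ be the commutant of $\alpha$. It is a product of matrix algebras, and we regard its elements as $\Theta_\alpha$-parallel endomorphisms on the end.

For each parallel complex structure $I$, the connection $A_*$ makes $E$ a holomorphic bundle, with operator $\bar\p_*$. The given metric on $E$ is Hermitian-Yang-Mills.

\begin{lemma}\label{lem:alg}
There are a complex structure $I$ and a traceless Hermitian $\xi\in\mathcal L$ such that no bounded $I$-holomorphic endomorphism $\phi$ satisfies $\phi^*\phi\to e^{2\xi}$ at infinity.
\end{lemma}

\begin{proof}
A holomorphic endomorphism satisfies $\nabla_*^*\nabla_*\phi=0$. If it is bounded, then interior estimates and \eqref{asym} show that its Euclidean Laplacian on the universal cover of the end is $O(\rho^{-4})$. Hence $\phi$ has a limit at infinity, and this limit lies in $\mathcal L$. A harmonic section is determined by its limit, by the maximum principle.

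The bounded $I$-holomorphic endomorphisms thus form a unital subalgebra $\mathcal A_I\subset\mathcal L$, and $\mathcal A_I^*=\mathcal A_{-I}$. Let $\mathcal P$ be the algebra of parallel endomorphisms. If $I'\ne I$, no nonzero covector has type $(1,0)$ for both $I$ and $I'$. Therefore
\[
\mathcal A_I\cap\mathcal A_{I'}=\mathcal P.
\]

Suppose that the lemma fails. Then, for each $I$, every positive definite element of $\mathcal L$ has the form $\phi^*\phi$ with $\phi\in\mathcal A_I$. Hence $\mathcal L^\times=U(\mathcal L)\cdot\mathcal A_I^\times$. The algebraic subgroup $\mathcal A_I^\times$ has compact quotient, so it is parabolic.

Fix $I$ and $J\ne\pm I$. In suitable unitary bases, $\mathcal A_I$ contains the upper triangular matrices in each factor of $\mathcal L$. The diagonal matrices then lie in $\mathcal A_I\cap\mathcal A_{-I}=\mathcal P\subset\mathcal A_J$. A parabolic subalgebra containing the diagonal matrices contains each matrix unit or its adjoint. Each matrix unit therefore lies in one of $\mathcal A_{\pm I}$ and in one of $\mathcal A_{\pm J}$, and hence in $\mathcal P$. Thus $\mathcal P=\mathcal L$ and $A_*$ is split, a contradiction.
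\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(b)]
Fix $I$ and $\xi$ as in Lemma \ref{lem:alg}. For a complex gauge transformation $G$, let $G\cdot A_*$ be the unitary connection with $\bar\p$-operator $G\bar\p_*G^{-1}$.

\smallskip\noindent\emph{Step 1: the initial data.}
Choose a large $N$, and numbers $\tau_1<\tau_2<\cdots$ with $\tau_1$ large and $\tau_{j+1}-\tau_j-2^jN\ge j$. Let $\zeta:\R\to[0,1]$ be smooth and vanish to the left of $\tau_1$. On $[\tau_j,\tau_j+2^jN]$, let $\zeta$ pass from $0$ to $1$ if $j$ is odd and from $1$ to $0$ if $j$ is even, with
\[
|\zeta'|+|\zeta''|\le C2^{-j}/N.
\]
Between these intervals, let $\zeta$ be constant. Define
\[
G_0=\exp\big(\zeta(\log\rho)\,\xi\big),\qquad A_0=G_0\cdot A_*=A_*+a.
\]
By \eqref{asym},
\begin{equation}\label{abound}
|F^+_{A_0}|+|\nabla_*a|+\rho^{-1}|a|\le C\rho^{-2}\big(|\zeta'|+|\zeta''|\big)+C\rho^{-4}\mathbf 1_{\{\log\rho\ge\tau_1\}}.
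\end{equation}
The square of the $L^2$ norm of the right side is at most $C/N+Ce^{-4\tau_1}$. This gives \eqref{gap}, and the required smallness of $a$ by \eqref{sob}. The type is unchanged, because $\rho|a|+\rho^2|\nabla_*a|\to0$ at infinity.

Each transition contributes at most $C\sup_{\log\rho\ge\tau_j}w$ to $\int w|F^+_{A_0}|(1+r^2)^{-1}$. This integral is therefore finite if the $\tau_j$ grow fast enough.

\smallskip\noindent\emph{Step 2: reduction to Donaldson's heat flow.}
Let $A(t)$ be any admissible solution starting at $A_0$. Let $\beta$ be the part of $F^+$ orthogonal to the K\"ahler form of $I$, so that $\beta(0)=0$. By \eqref{evol} and the formula for $\{\cdot,\cdot\}$, we have $(\p_t-\Delta)|\beta|\le Cu|\beta|$. Using cutoffs and \eqref{sob}, we obtain
\[
\frac d{dt}\|\beta\|_2^2\le C\|u\|_4^2\|\beta\|_2^2.
\]
Since $\|u\|_4^2$ is integrable, $\beta\equiv0$. The bracket term in \eqref{evol} then vanishes, and
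\begin{equation}\label{dom}
u(t)\le e^{t\Delta}u_0.
\end{equation}

We now use two facts from \cite{Do}; see also \cite[Chapter 6]{DK}. First, by the K\"ahler identities, $A(t)=G(t)\cdot A_*$, where
\[
(\p_tG)G^{-1}=-i\Lambda F_{A(t)},\qquad G(0)=G_0,
\]
and the metric $h=G^*G$ solves Donaldson's heat flow. Second, for any two solutions $h,h'$ of that flow, the nonnegative function
\[
\Psi(h,h')=\Tr(h^{-1}h')+\Tr(h'^{-1}h)-2n
\]
is a subsolution of the heat equation.

By \eqref{dom}, $G^{\pm1}$ is bounded on bounded time intervals, so the maximum principle applies. For every Hermitian-Yang-Mills metric $h'$ uniformly equivalent to the given one,
\begin{equation}\label{compare}
\Psi(h(t),h')\le e^{t\Delta}\Psi(h(0),h').
\end{equation}
Taking $h'=1$ shows that $G(t)^{\pm1}$ is bounded uniformly in time.

\smallskip\noindent\emph{Step 3: a second stationary metric} (cf.\ \cite{Ba}).
Run Steps 1 and 2 with only the first transition, so that $\zeta=1$ near infinity. For this auxiliary solution $u_0=O(\rho^{-4})$, and Theorem \ref{thm:main} gives convergence to an instanton. By \eqref{dom},
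\[
\int_0^\infty u(x,t)\,dt\le C\int_M\frac{u_0(y)}{\dist(x,y)^2}\,dy.
\]
The right side is bounded and tends to zero as $x\to\infty$. Hence the auxiliary $G(t)$ converges to some $G_\infty$ that is asymptotic to $e^\xi$. It is smooth, since it intertwines two smooth $\bar\p$-operators. Thus $h_1=G_\infty^*G_\infty$ is a Hermitian-Yang-Mills metric, and $h_1\to e^{2\xi}$ at infinity.

\smallskip\noindent\emph{Step 4: oscillation.}
Return to the solution with infinitely many transitions. Let $\{R_j\le\rho\le R_j'\}$ be the region between the $j$th and $(j+1)$st transitions, and put $t_j=R_jR_j'$. Since $R_j'/R_j\to\infty$, the heat kernel at time $t_j$, centered in a fixed compact set, has mass $1-o(1)$ in this region.

In this region, $h(0)=1$ if $j$ is even, and $h(0)=h_1+o(1)$ if $j$ is odd. By \eqref{compare},
\[
h(t_{2j})\to1\qquad\text{and}\qquad h(t_{2j+1})\to h_1
\]
locally uniformly.

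Suppose that $\tilde A(t)=k(t)\cdot A(t)$ converges in $L^2_{loc}$, for some unitary gauge transformations $k(t)$. Put
\[
\tilde G_j=k(t_j)G(t_j),\qquad\phi_j=\tilde G_{2j}^{-1}\tilde G_{2j+1}.
\]
The $\phi_j$ are uniformly bounded, and
\[
\bar\p_*\phi_j=\tilde G_{2j}^{-1}\big(\tilde A(t_{2j})-\tilde A(t_{2j+1})\big)^{0,1}\tilde G_{2j+1}\to0\quad\text{in }L^2_{loc}.
\]
By elliptic estimates, a subsequence converges in $L^2_{loc}$ to a bounded holomorphic endomorphism $\phi$. Passing to the limit in $\phi_j^*h(t_{2j})\phi_j=h(t_{2j+1})$ gives $\phi^*\phi=h_1$. This contradicts Lemma \ref{lem:alg}.
\end{proof}

\end{document}
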